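# Thick Silicon Waveguides for the Generation of Correlated Photon Pairs Linking the Telecom C-band to Wavelengths up to 10 µm

Claude

*Autonomous unpublished manuscript*

**Abstract**

Photon pairs with one mid-infrared (MIR) photon and one telecom photon are sought for gas sensing and free-space quantum links. To our knowledge, the widest separation predicted for Spontaneous Four-Wave Mixing (SFWM) in an all-solid silicon waveguide is 2364 nm, with a signal at 3.905 µm. We show that the TM₀₀ mode of a thick rectangular core goes much further. We derive closed-form upper and lower bounds on its full-vector propagation constant, and use them to prove intramodal phase matching with a C-band idler in three explicit designs. Two silica-clad Silicon-On-Insulator (SOI) designs emit at 4.60 µm and 6.25 µm. The second has a separation of at least 4685 nm, about twice the earlier value with the same materials. A third design, clad in BaF₂, emits at 10.0 µm with a separation of at least 8435 nm. Including absorption and walk-off, we estimate that 5 ps pump pulses of 0.1–1.3 nJ give 0.05 pairs per pulse, with about three quarters of the signal photons escaping linear absorption. The longer wavelengths come at the price of a higher pump power.

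## 1. Introduction

A photon pair shared between the MIR and the telecom band allows one photon to probe a gas or cross the atmosphere while its partner is processed with fibre components. In a nonlinear interferometer, the MIR photon need not even be detected [1,2]. Several important targets lie beyond 4 µm: the CO band and the atmospheric window near 4.6 µm, the strongest NO₂ band near 6.2 µm, and the 8–13 µm window. Down-conversion in bulk AgGaS₂ reaches this region [3,4], but it is not an integrated solution.

Four-wave mixing on chip has covered a shorter range. In silicon, Liu *et al.* translated light between the MIR and the telecom band [5]. Kuyken *et al.* reached 3.6 µm in the classical regime by pumping in normal dispersion [6], and Kowligy *et al.* reached the same wavelength in silicon nitride [7]. Intermodal mixing [8] and pair generation near 2.1 µm [9] have also been demonstrated. The closest work is that of Pandey, Jain and Baskiotis [10]. Their simulated design wCOM uses the TE₀₀ mode of a 2.35 × 0.65 µm² silica-clad core to pair 1.541 µm with 3.905 µm. About 15% of its signal power travels in the silica, whose absorption rises steeply at longer wavelengths.

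In this paper, we use the mode polarized across the smaller side of the core. This mode is phase matched in cores three to five times thicker, where the overlap with the cladding is only a few percent. Thick cores were used by Miller *et al.* to reduce oxide absorption [11], and the dependence of waveguide dispersion on polarization is well known [12]. Our contributions are the designs and a proof of their phase matching from Maxwell's equations. Section 2 develops the model, Section 3 presents the designs, and Section 4 discusses losses, applications and limits. All numbers are evaluations of the formulas given below; we report no simulation or experiment.

## 2. Modeling photon pair generation through SFWM in thick silicon waveguides

We first bound the propagation constant, then give the nonlinear parameter, the conservation conditions and the pair generation probability.

### 2.1. Study choices

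The core |x| < a/2, |y| < b/2 has permittivity ε₁ and is embedded in a uniform solid of permittivity ε₂. Pump, signal and idler (p, s, i) all travel in the TM₀₀ mode. As in [10], the pump power is P sech²(t/T₀) with T₀ = 5 ps, and the filter bandwidth is B = 1 THz.

We use the Sellmeier form ε = 1 + Σ Aⱼλ²/(λ² − λⱼ²) with the coefficients of Table 1. Absorption is treated as a perturbation in Section 4.2.

**Table 1.** Sellmeier coefficients.

| Material | A₁, A₂, A₃ | λ₁, λ₂, λ₃ (µm) | Valid up to |
|---|---|---|---|
| Si [13] | 10.6684293, 0.0030434748, 1.54133408 | 0.301516485, 1.13475115, 1104 | 11 µm |
| SiO₂ [14,15] | 0.6961663, 0.4079426, 0.8974794 | 0.0684043, 0.1162414, 9.896161 | 6.7 µm |
| BaF₂ [16] | 0.643356, 0.506762, 3.8261 | 0.057789, 0.10968, 46.3864 | 10.3 µm |

### 2.2. Guided mode modeling

The phase mismatch is a small difference of large numbers. Marcatili's method and the effective index method [17,18] approximate these numbers without a guaranteed error. We derive expressions of the same form that are true bounds.

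Let k = 2π/λ and η = 1/ε(x,y). For fields proportional to exp(iβz), define

$$\Omega(\beta)=\inf_{\nabla\cdot\mathbf H=0}\frac{\iint\eta\,|\nabla\times\mathbf H|^2dxdy}{\iint|\mathbf H|^2dxdy},\tag{1}$$

where **H** belongs to the mirror-symmetry class in which $E_y$ is even in x and y. We use two standard facts [19]. First, Ω is continuous in β and in the permittivities. Second, the essential spectrum starts at β²/ε₂, so a smaller infimum is attained by a guided mode with k² = Ω(β). This lowest branch is the TM₀₀ mode.

#### 2.2.1 The reference slab

Let η₀(y) be the profile of the slab with a = ∞. Put ρ = ε₁/ε₂ and Λ² = k²(ε₁ − ε₂). The slab TM₀ mode has propagation constant K, given by

$$\kappa b+2\arctan\frac{\kappa}{\rho h}=\pi,\qquad h^2=\Lambda^2-\kappa^2,\qquad K^2=k^2\varepsilon_1-\kappa^2.\tag{2}$$

Its magnetic field Y(y) is proportional to cos κy in the silicon and decays at the rate h outside. We normalize ∫η₀Y²dy = 1. The cladding contributes to this integral the fraction

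$$F=\frac{\rho\cos^2(\kappa b/2)/h}{b/2+\sin(\kappa b)/(2\kappa)+\rho\cos^2(\kappa b/2)/h}\le\frac{2\kappa^2}{\rho h^3b},\tag{3}$$

where we used cos(κb/2) ≤ cot(κb/2) = κ/(ρh).

The slab TM modes are the eigenfunctions, with weight η₀, of the form m[v] = ∫(k²|v|² − η₀|v′|²)dy, and m[Y] = K². The next even mode, if guided, has a transverse wavenumber above 2π/b. The continuum ends at k²ε₂. Every even v with ∫η₀Yv dy = 0 therefore satisfies

$$m[v]\le K_1^2\int\eta_0|v|^2dy,\qquad K_1^2=k^2\varepsilon_1-\min(\Lambda^2,4\pi^2/b^2).\tag{4}$$

#### 2.2.2 Bounds on the propagation constant

Set q = π/a and σ = K² − q² − K₁².

**Proposition 1.** *Assume that a ≥ b and*

$$\frac qK\le\frac13,\quad\frac{\kappa^2+q^2}{\Lambda^2}\le\frac12,\quad\frac{(\rho-1)\kappa^2}{K^2}\le\frac32,\quad\frac1{\rho-1}+\frac{2\kappa^2K^2}{\rho h^3b\sigma}\le\frac14.\tag{5}$$

*Define*

$$\beta_-^2=K^2-\left(\frac\pi a\right)^2,\qquad\beta_+^2=K^2-\left(\frac{\pi}{a+2.4/K}\right)^2.\tag{6}$$

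*Then Ω(β₋) ≤ k² ≤ Ω(β₊). In particular, there is a guided TM₀₀ mode at the wavelength λ with β₋ ≤ β ≤ β₊.*

*Proof.* Since κ < π/b and a ≥ b, the second condition in (5) gives σ > 0 and β₋² > k²ε₂. The last statement thus follows from the two inequalities by continuity.

Write $\nabla_t=(\partial_x,0,i\beta)$ and $G=(\beta^2-\partial_x^2)^{-1}$. A field **H** = ∇×(ψ**ŷ**) is divergence-free and satisfies

$$|\mathbf H|^2=|\nabla_t\psi|^2,\qquad\nabla\times\mathbf H=\nabla_t\partial_y\psi+g\,\hat{\mathbf y},\qquad\psi=Gg.\tag{7}$$

*First inequality.* Take β = β₋, so that β² + q² = K². Choose g = Y(y) cos qx for |x| < a/2, and g = 0 elsewhere. Then ψ = Y(y)φ(x), with

$$K^2\varphi=\begin{cases}\cos qx+D\,\dfrac{\cosh\beta x}{\cosh(\beta a/2)},&|x|<a/2,\\[2mm] D\,e^{-\beta(|x|-a/2)},&|x|>a/2,\end{cases}\qquad D=\frac{q}{2\beta}\left(1+e^{-\beta a}\right).$$

The integrals of φ′² + β²φ² over the whole line and over |x| > a/2 are

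$$I=\frac{a}{2K^2}+\frac{2qD}{K^4},\qquad I_{\rm out}=\frac{2\beta D^2}{K^4}.$$

The profiles η and η₀ differ only beside the core, where η = ρη₀. Using m[Y] = K², we obtain

$$\iint\left(\eta|\nabla\times\mathbf H|^2-k^2|\mathbf H|^2\right)=\frac a2-K^2I+(\rho-1)I_{\rm out}\int_{-b/2}^{b/2}\eta_0Y'^2dy.$$

The last integral is at most κ², because κb < π. The right-hand side is therefore at most

$$\frac{2qD}{K^2}\left[\frac{(\rho-1)\kappa^2}{2K^2}\left(1+e^{-\beta a}\right)-1\right].$$

This is negative by (5), since βa ≥ √8 π. Hence Ω(β₋) ≤ k².

*Second inequality.* Take β = β₊ and any admissible **H**. Fourier transform in x, with wavenumber ξ. Let $\mathbf H^M$ be the component of **H** perpendicular to both **ŷ** and (ξ,0,β), and let $\mathbf H^E$ be the remainder. Then $\mathbf H^M$ has the form (7), and the curl of $\mathbf H^E$ has no y component. At each (ξ,y) the two fields are orthogonal, and so are their curls. Applying η ≥ η₀ to the x and z components of ∇×**H** gives

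$$\iint\left(\eta|\nabla\times\mathbf H|^2-k^2|\mathbf H|^2\right)\ge J_E+J_M,$$

$$J_E=\iint\left(\eta_0|\nabla\times\mathbf H^E|^2-k^2|\mathbf H^E|^2\right),\qquad J_M=\iint\eta|g|^2-\int\frac{m[\hat g(\xi,\cdot)]}{\beta^2+\xi^2}\,d\xi.$$

The field $\mathbf H^E$ is a superposition of slab TE fields with an odd electric field and in-plane wavenumbers of at least β. The first odd TE mode, if guided, has a transverse wavenumber κ′ with κ′b + 2 arcsin(κ′/Λ) = 2π. The left side increases with κ′. At κ′² = κ² + q² it is at most √2π + π/2 < 2π. Thus β exceeds both the propagation constant of that mode and k√ε₂, and $J_E\ge0$.

For $J_M$, write $g=u(x)Y+g_\perp$ with u = ∫η₀Yg dy, and put r = K₁²/β². Then 0 < r < 1 and 1 − r ≥ σ/K². From (4) and $\int\eta_0|g_\perp|^2dy=\int\eta_0|g|^2dy-|u|^2$,

$$J_M\ge\int\left[\int(\eta-r\eta_0)|g|^2dy+r|u|^2\right]dx-K^2\langle u,Gu\rangle.$$

The Cauchy–Schwarz inequality gives

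$$|u|^2\le\mu(x)\int(\eta-r\eta_0)|g|^2dy,\qquad\mu(x)=\int\frac{\eta_0^2Y^2}{\eta-r\eta_0}dy.$$

For |x| < a/2, μ = 1/(1 − r). For |x| > a/2, μ = (1 − F)/(ρ − r) + F/(1 − r), which is at most 1/4 by (3) and (5). Let w(x) equal 1 for |x| < a/2 and 1/4 elsewhere. We have shown that

$$J_M\ge\langle u,(w^{-1}-K^2G)u\rangle.$$

Inversion reverses the order of positive operators, so it suffices to prove $\beta^2-\partial_x^2\ge K^2w$. This is equivalent to

$$-\partial_x^2+K^2(1-w)\ge q_+^2,\qquad q_+=\frac{\pi}{a+2.4/K}.$$

The operator on the left is a square well of depth 3K²/4. Its lowest eigenvalue q₀² solves q₀a + 2 arcsin(2q₀/(√3K)) = π. By convexity, arcsin(2v/√3) ≤ 1.2v for 0 ≤ v ≤ 1/3. Consequently

$$q_+a+2\arcsin\frac{2q_+}{\sqrt3K}\le q_+\left(a+\frac{2.4}{K}\right)=\pi,$$

so q₊ ≤ q₀. Hence $J_M\ge0$ and Ω(β₊) ≥ k². ∎

### 2.3. Nonlinear parameter

For amplitudes normalized to photon flux, the SFWM coupling is [20]

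$$\gamma=\frac{2\pi n_2f}{\sqrt{\lambda_s\lambda_i}},\tag{8}$$

where f is the normalized overlap of the four fields. In our designs, all modes are close to cos(πx/a)cos(πy/b), for which f = 9/(4ab). We adopt the slightly smaller estimate f = 2/(ab) to allow for cladding penetration and longitudinal fields. We assume n₂ = 4 × 10⁻¹⁸ m²/W, below the 6 × 10⁻¹⁸ m²/W implied by the wCOM data of [10]. Measured values vary by a factor of a few [21,22], and the pump powers below scale as 1/(n₂f).

### 2.4. Energy and momentum conservation

At low gain we neglect the Kerr phase, as in [10]. The conditions are

$$2k_p=k_s+k_i,\qquad\Delta\beta=\beta_s+\beta_i-2\beta_p=0.\tag{9}$$

### 2.5. Pair Generation probability per Pulse (PGP)

#### 2.5.1 Joint spectral density

Let $\nu_s$ and $\nu_i$ be the angular detunings from a solution of (9), and let $\nu=\nu_s+\nu_i$. With group indices $n_g$, put $\tau=(n_{gs}-n_{gp})/c$ and $\delta=(n_{gs}-n_{gi})/c$. To first order in the detunings, the mismatch is $\Delta=\tau\nu-\delta\nu_i$.

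A signal photon created at z reaches the output z = L with amplitude exp[−α(L − z)/2], where α is its modal absorption coefficient. To first order in γ, the amplitude of the surviving pairs is

$$\zeta(\nu_s,\nu_i)=\frac{i\gamma}{2\pi}\tilde P(\nu)\int_0^Le^{-i\Delta z-\alpha(L-z)/2}dz,\qquad\tilde P(\nu)=\int P\,\mathrm{sech}^2(t/T_0)\,e^{i\nu t}dt.\tag{10}$$

The squared modulus of the integral over z is

$$L^2e^{-\alpha L/2}\,\frac{\sinh^2(\alpha L/4)+\sin^2(\Delta L/2)}{(\alpha L/4)^2+(\Delta L/2)^2}\ \ge\ L^2e^{-\alpha L/2}\,\mathrm{sinc}^2(\Delta L/2).$$

#### 2.5.2 Probability per pulse

We integrate |ζ|² over all ν and over the idler filter $|\nu_i|\le\pi B$. By Parseval's identity, the weight $|\tilde P|^2/2\pi$ has integral 4P²T₀/3 and mean square frequency 4/(5T₀²). The integral of the sinc² factor over the filter is 2S(τνL/2)/(δL), where

$$S(v)=\int_{-X}^{X}\mathrm{sinc}^2(v'+v)\,dv',\qquad X=\frac{\pi B\delta L}{2},\qquad S(0)=2\,\mathrm{Si}(2X)-\frac{2\sin^2X}{X},$$

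and Si is the sine integral. The function S is even, and |(sinc²)′| < 0.55, so S(v) ≥ S(0) − 0.55v². Within the model (10), it follows that

$$\frac43T_0B_{\rm eff}\,(\gamma PL)^2e^{-\alpha L/2}\ \le\ PGP\ \le\ \frac43T_0B\,(\gamma PL)^2,\qquad B_{\rm eff}=\frac{S(0)-0.11(\tau L/T_0)^2}{\pi\delta L}.\tag{11}$$

#### 2.5.3 Comparison with known results

Without loss or walk-off, (11) gives the standard flux of (γPL)² pairs per unit time and bandwidth [23]. For α = 0, |ζ|² also agrees with Eqs. (6)–(9) of [10], except that those equations contain an extra factor $n_{gp}^2n_{gs}n_{gi}$. In a weakly guiding, nondispersive medium of index n, this factor would multiply the standard flux by n⁴, so we do not include it.

The difference is large in silicon. With the wCOM parameters (γ = 15.0 W⁻¹m⁻¹ in the convention (8), L = 2 cm, P = 32.2 mW), the upper bound in (11) is 6.2 × 10⁻⁴. In our model, wCOM therefore needs about 0.29 W or more to reach PGP = 0.05.

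## 3. Proposed sources linking the C-band to 4.6, 6.25 and 10 µm

### 3.1 Design characteristics

Table 2 defines the three designs and compares them with wCOM.

**Table 2.** Geometries and wavelengths. Each range contains the phase-matched value.

| | wCOM [10] | wCO | wNOx | wLWIR |
|---|---|---|---|---|
| Cladding | SiO₂ | SiO₂ | SiO₂ | BaF₂ |
| a × b (µm²) | 2.35 × 0.65 | 8 × 1.74 | 9 × 2.23 | 11 × 3.00 |
| Signal (µm) | 3.905 | **4.600** | **6.250** | **10.000** |
| Idler (nm) | 1541 | 1530–1565 | 1530–1565 | 1530–1565 |
| Pump (nm) | 2210 | 2296–2336 | 2458–2504 | 2653–2707 |
| Separation (nm) | 2364 | **≥ 3035** | **≥ 4685** | **≥ 8435** |
| Separation (THz) | 118 | ≥ 126 | ≥ 143 | ≥ 161 |

**Proposition 2.** *With the permittivities of Table 1, each of wCO, wNOx and wLWIR has guided TM₀₀ pump, signal and idler modes that satisfy (9) exactly, with the signal wavelength of Table 2 and an idler between 1530 and 1565 nm.*

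*Proof.* We first check (5). At the signal wavelengths, its four left-hand sides are:

- wCO: 0.09, 0.17, 0.84 and 0.21;
- wNOx: 0.11, 0.19, 1.24 and 0.16;
- wLWIR: 0.15, 0.27, 1.31 and 0.23.

Throughout the pump and idler ranges of all three designs, we have 5.5 < ρ < 5.9, κ < 1.81 µm⁻¹, q < 0.4 µm⁻¹, Λ² > 52 µm⁻² and K² > 62 µm⁻². These give h > 6.9 µm⁻¹ and K² < 1.25h². Also σ ≥ (3 − b²/a²)(π/b)² > 2.9κ². The four left-hand sides are then below 0.06, 0.07, 0.27 and 0.24. Proposition 1 thus applies at every wavelength involved.

Table 3 evaluates (2) and (6) at the two ends of the C-band. Each value of κ can be checked by one substitution in (2).

**Table 3.** Bounds on the propagation constants. Wavelengths are in µm; κ, K and β± are in µm⁻¹. Pump rows use the exact value $k_p=(k_s+k_i)/2$.

| Design | Wave | λ | ε₁ | ε₂ | κ | K² | β₋ | β₊ |
|---|---|---|---|---|---|---|---|---|
| wCO | s | 4.6 | 11.71768 | 1.8572 | 1.72559 | 18.8841 | 4.32781 | 4.33004 |
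| | i | 1.530 | 12.10626 | 2.0859 | 1.77817 | 201.0057 | 14.17221 | 14.17243 |
| | p | 2.29625 | 11.85962 | 2.0547 | 1.76364 | 85.6855 | 9.24831 | 9.24883 |
| | i | 1.565 | 12.08611 | 2.0847 | 1.77749 | 191.6534 | 13.83832 | 13.83856 |
| | p | 2.33544 | 11.85324 | 2.0528 | 1.76292 | 82.6865 | 9.08473 | 9.08526 |
| wNOx | s | 6.25 | 11.69641 | 1.5088 | 1.35496 | 9.9850 | 3.14057 | 3.14347 |
| | i | 1.530 | 12.10626 | 2.0859 | 1.39214 | 202.2295 | 14.21646 | 14.21661 |
| | p | 2.45823 | 11.83524 | 2.0465 | 1.38159 | 75.4114 | 8.67696 | 8.67737 |
| | i | 1.565 | 12.08611 | 2.0847 | 1.39173 | 192.8759 | 13.88359 | 13.88375 |
| | p | 2.50320 | 11.82932 | 2.0442 | 1.38110 | 72.6221 | 8.51471 | 8.51514 |
| wLWIR | s | 10 | 11.68109 | 1.9637 | 0.98242 | 3.6464 | 1.88806 | 1.89226 |
| | i | 1.530 | 12.10626 | 2.1495 | 1.03769 | 203.0907 | 14.24813 | 14.24822 |
| | p | 2.65395 | 11.81165 | 2.1387 | 1.03015 | 65.1431 | 8.06607 | 8.06633 |
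| | i | 1.565 | 12.08611 | 2.1491 | 1.03745 | 193.7365 | 13.91600 | 13.91609 |
| | p | 2.70644 | 11.80619 | 2.1382 | 1.02980 | 62.5710 | 7.90503 | 7.90530 |

For any propagation constants within these bounds, and for wCO, wNOx and wLWIR respectively,

$$\lambda_i=1530\text{ nm}:\quad\Delta\beta\ge\beta_{s-}+\beta_{i-}-2\beta_{p+}\approx(+2.4,\ +2.3,\ +3.5)\times10^{-3}\ \mu\text{m}^{-1},$$

$$\lambda_i=1565\text{ nm}:\quad\Delta\beta\le\beta_{s+}+\beta_{i+}-2\beta_{p-}\approx(-0.9,\ -2.2,\ -1.7)\times10^{-3}\ \mu\text{m}^{-1}.\tag{12}$$

Rounding errors are below 10⁻⁴ µm⁻¹ and cannot change these signs.

Fix a signal mode given by Proposition 1. For j = p, i, write $\beta_j=\beta_{j-}+\theta_j(\beta_{j+}-\beta_{j-})$. Consider the three continuous functions

$$\Omega_p(\beta_p)-k_p^2,\qquad\Omega_i(\beta_i)-k_i^2,\qquad-\Delta\beta$$

on the box $(\theta_p,\theta_i,\lambda_i)\in[0,1]^2\times[1530,1565]$ nm. By Proposition 1 and (12), each is nonpositive on the lower face of the corresponding variable and nonnegative on the upper face. The Poincaré–Miranda theorem [24] states that such functions have a common zero. This zero is the required triple of modes. ∎

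Interpolating the bounds places the idler near 1550 nm in each design. Table 4 gives the operating points obtained by setting the lower bound in (11) to 0.05. The signal group index is estimated as dβ₋/dk, using (13) below. The pump and idler group indices are difference quotients from Table 3.

**Table 4.** Estimated operating points for PGP = 0.05 at the waveguide output.

| | wCO | wNOx | wLWIR |
|---|---|---|---|
| $n_{gs}$, $n_{gp}$, $n_{gi}$ | 3.695, 3.562, 3.635 | 3.757, 3.533, 3.624 | 3.836, 3.507, 3.616 |
| γ (W⁻¹m⁻¹) | 1.35 | 0.805 | 0.387 |
| L (mm) | 10 | 1 | 4 |
| $B_{\rm eff}$ (THz) | 0.44 | 0.95 | 0.31 |
| exp(−αL/2), from Table 5 | 0.77 | 0.76 | 0.78 |
| γPL | 0.149 | 0.102 | 0.178 |
| Peak power (W) | 11 | 127 | 115 |
| Pulse energy (nJ) | 0.11 | 1.3 | 1.2 |

### 3.2 Tolerance to fabrication imperfections

Differentiating (2) gives

$$\frac{\partial\beta_-}{\partial b}=\frac{\kappa^2}{\beta_-}\left[b+\frac{2\rho\Lambda^2}{h(\rho^2h^2+\kappa^2)}\right]^{-1}.$$

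For the three designs, this yields ∂Δβ/∂b ≈ 0.12, 0.12 and 0.10 µm⁻². By Table 3, Δβ decreases by 1.9, 2.4 and 2.9 × 10⁻⁴ µm⁻¹ per nanometre of idler wavelength at fixed signal. A height error of ±10 nm is therefore corrected by retuning the pump, which moves the idler by about 6, 5 or 3 nm. The same error in width moves the idler by less than 0.2 nm.

An error of 10⁻⁴ in the silicon index at the idler wavelength, relative to the other two wavelengths, is equivalent to about 4 nm of height.

## 4. Discussion and applications

### 4.1 Role of the TM polarization

Bulk silicon gives a positive mismatch, which confinement must cancel. Confinement lowers each propagation constant by about κ²/(2β), so the cancellation relies on κ remaining large at the signal wavelength. The factor ρ in (2) holds κ close to π/b at all three wavelengths. The TE equation lacks this factor, and the TE signal spreads into the cladding.

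For wNOx with a 1530 nm idler, the mismatch is 0.14 µm⁻¹ in bulk silicon, 0.08 µm⁻¹ in the TE slab and 0.013 µm⁻¹ in the TM slab. The sidewalls supply most of the remaining correction.

The cores are multimode. The pump must be launched into TM₀₀, and the idler should be collected through a polarizer and a single-mode filter.

### 4.2 Effect of material losses

The quotient m[Y]/∫η₀Y²dy = K² is stationary in Y. With $\bar\varepsilon=(1-F)\varepsilon_1+F\varepsilon_2$, its partial derivatives are

$$\frac{\partial K^2}{\partial k}=2k\bar\varepsilon,\qquad\varepsilon_2\frac{\partial K^2}{\partial\varepsilon_2}=(K^2+h^2)F,\qquad\varepsilon_1\frac{\partial K^2}{\partial\varepsilon_1}=k^2\bar\varepsilon-(K^2+h^2)F.\tag{13}$$

A bulk absorption coefficient αⱼ corresponds to Im εⱼ = αⱼ√εⱼ/k. To first order, and taking β ≈ β₋,

$$\alpha=\Gamma_1\alpha_1+\Gamma_2\alpha_2,\qquad\Gamma_j=\frac{\sqrt{\varepsilon_j}}{k\beta_-}\frac{\partial K^2}{\partial\varepsilon_j}.\tag{14}$$

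The bulk coefficients in Table 5 are adopted round values, representative of silica glass [15,25] and high-purity silicon [26]. The BaF₂ value is an allowance for a deposited film.

**Table 5.** Absorption at the signal wavelength.

| Design | F | Γ₁ | Γ₂ | α₁ (cm⁻¹) | α₂ (cm⁻¹) | α (cm⁻¹) |
|---|---|---|---|---|---|---|
| wCO | 0.00845 | 1.06 | 0.036 | 0.01 | 14 | 0.51 |
| wNOx | 0.00821 | 1.07 | 0.039 | 0.1 | 140 | 5.6 |
| wLWIR | 0.02025 | 1.09 | 0.079 | 1.1 | 1 | 1.27 |

The small value of Γ₂ and the 1 mm length make silica usable at 6.25 µm. Doubling every absorption coefficient would raise the required power by about 15% and lower the survival factor to about 0.6. Across 3 µm of silica or 6 µm of BaF₂, the evanescent signal intensity falls by more than seven orders of magnitude, which supports the infinite-cladding model.

### 4.3 Raman scattering and multiphoton absorption

The photons lie about 64, 73 and 82 THz from the pump, far from the 15.6 THz Raman line of silicon. Two pump photons carry at most 1.08 eV, less than the 1.12 eV band gap. We estimate the three remaining loss mechanisms with the usual models [20].

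- **Absorption of an idler photon together with a pump photon.** The lost fraction is at most about $\beta_TPfL$. For an assumed $\beta_T$ = 0.5 cm/GW, this is 8%, 6% and 14%.
- **Three-photon absorption.** The peak intensities I₀ = 4P/(ab) are 0.32, 2.5 and 1.4 GW/cm². With a coefficient β₃ = 0.035 cm³/GW² [27], the pump loss β₃I₀²L is below 3%.
- **Free carriers.** One pulse creates the peak density $16\beta_3I_0^3T_0/(45\hbar\omega_p)$, and the mode-weighted density is 0.3 times this value. With a cross-section of 1.45 × 10⁻¹⁷(λ/1.55 µm)² cm², the mean signal loss is below 10%, provided the carriers are removed between pulses.

These losses are not included in Table 4. Restoring the pair rate would take roughly 5–20% more pump power.

### 4.4 Application to gas sensing and atmospheric links

The wCO signal lies in the fundamental band of CO and in the atmospheric window near 4.6 µm. The wNOx signal lies in the ν₃ band of NO₂, which is much stronger than the 3.46 µm band addressed in [10]. The wLWIR signal lies in the 8–13 µm window.

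Thermal background grows with wavelength. At 300 K, the occupation per mode is 3 × 10⁻⁵, 5 × 10⁻⁴ and 8 × 10⁻³ at the three signal wavelengths. The wCO design is thus the best candidate for key distribution, while the other two suit sensing with undetected light.

### 4.5 Limits of the study

Phase matching is proved for ideal rectangular cores with the real permittivities of Table 1. The losses and pump powers are estimates that depend on the stated material inputs, and they omit scattering and coupling losses.

We do not improve on the pump power of [10]. Even after the correction of Section 2.5.3, our designs need considerably more, and they call for an external pulsed source at 2.3–2.7 µm. The wLWIR design also requires a non-standard cladding, although silicon waveguides have been transferred to fluoride substrates [28]. The other two designs use only silicon and silica.

## 5. Conclusion

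We have bounded the full-vector TM₀₀ propagation constant of a rectangular waveguide from both sides, and used the bounds to prove intramodal SFWM phase matching between the C-band and signals at 4.60, 6.25 and 10.0 µm. For all-solid SOI, the predicted signal–idler separation rises from 2364 nm to at least 4685 nm. With a BaF₂ cladding it reaches at least 8435 nm. We estimate that waveguides 1–10 mm long deliver 0.05 pairs per pulse with pump energies of 0.1–1.3 nJ.

## References

[1] X. Y. Zou, L. J. Wang and L. Mandel, Phys. Rev. Lett. **67**, 318 (1991).

[2] D. A. Kalashnikov *et al.*, Nat. Photonics **10**, 98 (2016).

[3] M. Kumar *et al.*, "Mid-infrared photon-pair generation in AgGaS₂", arXiv:2110.01511.

[4] Y. Mukai, R. Okamoto and S. Takeuchi, Opt. Express **30**, 22624 (2022).

[5] X. Liu *et al.*, Nat. Photonics **6**, 667 (2012).

[6] B. Kuyken *et al.*, Opt. Lett. **39**, 1349 (2014).

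[7] A. S. Kowligy *et al.*, "Tunable mid-infrared generation via wide-band four wave mixing in silicon nitride waveguides", arXiv:1807.04790.

[8] S. Signorini *et al.*, Photonics Res. **6**, 805 (2018).

[9] L. M. Rosenfeld *et al.*, "Mid-infrared quantum optics in silicon", arXiv:1906.10158.

[10] A. K. Pandey, D. Jain and C. Baskiotis, "Quantitative study of Silicon Waveguides for the Generation of Quantum Correlated Photon Pairs Bridging Mid-Infrared and Telecom Bands", arXiv preprint (February 2026).

[11] S. A. Miller *et al.*, Optica **4**, 707 (2017).

[12] A. C. Turner *et al.*, Opt. Express **14**, 4357 (2006).

[13] C. D. Salzberg and J. J. Villa, J. Opt. Soc. Am. **47**, 244 (1957); fit by B. Tatian, Appl. Opt. **23**, 4477 (1984).

[14] I. H. Malitson, J. Opt. Soc. Am. **55**, 1205 (1965).

[15] R. Kitamura, L. Pilon and M. Jonasz, Appl. Opt. **46**, 8118 (2007).

[16] I. H. Malitson, J. Opt. Soc. Am. **54**, 628 (1964).

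[17] E. A. J. Marcatili, Bell Syst. Tech. J. **48**, 2071 (1969).

[18] K. S. Chiang, IEEE Trans. Microw. Theory Tech. **44**, 692 (1996).

[19] A. Bamberger and A. S. Bonnet, SIAM J. Math. Anal. **21**, 1487 (1990).

[20] Q. Lin, O. J. Painter and G. P. Agrawal, Opt. Express **15**, 16604 (2007).

[21] A. D. Bristow, N. Rotenberg and H. M. van Driel, Appl. Phys. Lett. **90**, 191104 (2007).

[22] Q. Lin *et al.*, Appl. Phys. Lett. **91**, 021111 (2007).

[23] Q. Lin, F. Yaman and G. P. Agrawal, Phys. Rev. A **75**, 023803 (2007).

[24] W. Kulpa, Amer. Math. Monthly **104**, 545 (1997).

[25] H. R. Philipp, in *Handbook of Optical Constants of Solids*, ed. E. D. Palik (Academic Press, 1985).

[26] D. Chandler-Horowitz and P. M. Amirtharaj, J. Appl. Phys. **97**, 123526 (2005).

[27] S. Pearl, N. Rotenberg and H. M. van Driel, Appl. Phys. Lett. **93**, 131102 (2008).

[28] Y. Chen, H. Lin, J. Hu and M. Li, ACS Nano **8**, 6955 (2014).
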